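\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,latexsym}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\bbox}{\hfill$\Box$\bigbreak}
\newcommand{\claim}[2]{\medskip\noindent(#1) {\em #2}\medskip}
\renewcommand{\epsilon}{\varepsilon}

\title{Multibrooms and complete multipartite subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nguyen, Scott and Seymour conjectured that every forest $T$ is {\em multibounding}: for fixed $d$, graphs with no induced copy of $T$ and no complete $d$-partite subgraph with parts of size $t$ have chromatic number at most polynomial in $t$. They asked which of the forests known to satisfy the Gy\'arf\'as--Sumner conjecture have this stronger property. The published cases are trees of radius two, brooms, and their disjoint unions.

We show that for multibrooms the two properties are equivalent. In particular, every $(1,\ldots,1,2,\ldots,2)$-multibroom is multibounding. The main step holds for every multibroom $T$: the graphs above can be partitioned into polynomially many induced subgraphs whose clique number is bounded independently of $t$.
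\end{abstract}

\section{Introduction}

Graphs are finite and simple, and $G$ is {\em $T$-free} if it has no induced subgraph isomorphic to $T$. A forest $T$ is {\em $\chi$-bounding} if the chromatic number $\chi(G)$ of every $T$-free graph $G$ is at most some function of its clique number $\omega(G)$. Gy\'arf\'as~\cite{gyarfas} and Sumner~\cite{sumner} conjectured that all forests are $\chi$-bounding.

Let $K_d(t)$ be the complete $d$-partite graph with parts of size $t$. We call $G$ {\em $(d,t)$-sparse} if no subgraph of $G$, induced or not, is isomorphic to $K_d(t)$. A forest $T$ is {\em multibounding} if for every $d\ge1$ there exists $c$ such that, for all $t\ge2$, every $T$-free $(d,t)$-sparse graph has chromatic number at most $t^c$. Every multibounding forest is $\chi$-bounding. Nguyen, Scott and Seymour~\cite{poly8} proposed:

\begin{thm}\label{conj}
{\bf Conjecture: } Every forest is multibounding.
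\end{thm}

The case $d=2$ is a theorem of Scott, Seymour and Spirkl~\cite{poly1}. For general $d$, Scott and Seymour~\cite{poly5} proved \ref{conj} for trees of radius two. Nguyen, Scott and Seymour~\cite{poly8} proved it for brooms, and showed that disjoint unions of multibounding forests are multibounding. They asked which other $\chi$-bounding forests could be added to this list.

The results for those two families of trees were obtained by reworking a proof of $\chi$-boundedness until its bounds became polynomial. Here we show that, for a large class of trees, any proof of $\chi$-boundedness is enough.

For $\ell\ge1$, a {\em broom of length $\ell$} is an $\ell$-edge path with some number of leaves added at one end; the other end is its {\em handle}. Identifying the handles of brooms of lengths $\ell_1,\ldots,\ell_n$ gives an {\em $(\ell_1,\ldots,\ell_n)$-multibroom}. We will prove:

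\begin{thm}\label{main}
A multibroom is multibounding if and only if it is $\chi$-bounding.
\end{thm}

The following multibrooms are known to be $\chi$-bounding, and so by \ref{main} they all satisfy \ref{conj}:
\begin{itemize}
\item $(1,\ldots,1,2,\ldots,2)$-multibrooms, by Scott and Seymour~\cite{newbrooms}, extending theorems of Kierstead and Penrice~\cite{kp} and Kierstead and Zhu~\cite{kz};
\item multibrooms in which all but one of the brooms are paths, by Chudnovsky, Scott and Seymour~\cite{distant}, extending a theorem of Scott~\cite{scott}.
\end{itemize}
Thus \ref{conj} holds for every multibroom that has been shown to be $\chi$-bounding. We do not settle \ref{conj} for all forests; Section 7 explains what is missing.

We deduce \ref{main} from the next result, which does not assume that $T$ is $\chi$-bounding.

\begin{thm}\label{partition}
For every multibroom $T$ and every $d\ge1$ there exist $s,c$ such that, for all $t\ge2$, the vertex set of every $T$-free $(d,t)$-sparse graph can be partitioned into at most $t^c$ sets, none of which includes a clique of size $s$.
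\end{thm}

Since $s$ does not depend on $t$, if $T$ is $\chi$-bounding then each of these sets has chromatic number bounded in terms of $T$ and $d$, and \ref{main} follows.

Here is another consequence. Nguyen and Oum~\cite{oum} asked whether graphs with neither a given forest nor a given complete multipartite graph as an induced subgraph have chromatic number at most linear in a certain Ramsey number. We obtain a polynomial bound for the trees above, although not the linear one they ask for.

\begin{thm}\label{induced}
Let $T$ be a $\chi$-bounding multibroom and let $J$ be a complete multipartite graph. Then the graphs that are both $T$-free and $J$-free have chromatic number at most polynomial in their clique number.
\end{thm}

To see this, let $J$ be an induced subgraph of $K_d(q)$, let $G$ be non-null and $J$-free, and put $t=(\omega(G)+1)^q$. By Ramsey's theorem, every set of $t$ vertices includes a stable set of size $q$. Hence $G$ is $(d,t)$-sparse, and \ref{main} applies.

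The proof resembles the template method, which originates in~\cite{gst,kp}, in the form used by Scott and Seymour~\cite{newbrooms}. Both arguments:
\begin{itemize}
\item use induction on the number of parts of a large complete multipartite subgraph;
\item extract disjoint templates greedily; and
\item repeat the whole extraction many times, so that a vertex acquires neighbours from many rounds.
\end{itemize}
The difference is that our templates are designed to capture large cliques, and we never try to colour the edges between them. That task is left to the theorem that $T$ is $\chi$-bounding.

The embedding in Section 4, which starts from a vertex of maximum weighted degree and avoids the vertices with many neighbours among the candidates, is modelled on the work of Nguyen, Scott and Seymour~\cite{nearlinear} on fractional colouring. A related greedy extraction of dense blocks is used by Bierbaumer and Buci\'c~\cite{polylog}.

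\section{Stable sets and traces}

In this section $T$ is any tree, $d\ge1$, and $t\ge2$. All constants depend only on $T$ and $d$. We write $N(v)$ for the set of neighbours of $v$. We will often use that, in a $(d,t)$-sparse graph with $d\ge2$, the common neighbours of any $t$ vertices induce a $(d-1,t)$-sparse graph.

We need the theorem of~\cite{poly1} mentioned earlier:

\begin{thm}\label{biclique}
There exists $b\ge1$ such that, for all $n\ge2$, every $T$-free graph with no $K_{n,n}$ subgraph has chromatic number at most $n^b$.
\end{thm}

It yields a polynomial form of Ramsey's theorem.

\begin{thm}\label{ramsey}
There is an integer $a\ge1$ such that for all $k\ge2$, in a $T$-free $(d,t)$-sparse graph, every set of at least $(kt)^a$ vertices includes a stable set of size $k$.
\end{thm}
\Proof
If $d=1$ the graph has fewer than $t$ vertices, and we may take $a=1$. Let $d\ge2$, let $a'$ work for $d-1$, and put $n=(kt)^{a'}$. A set of at least $kn^b$ vertices with no stable subset of size $k$ induces a graph of chromatic number more than $n^b$. By \ref{biclique}, this graph has a $K_{n,n}$ subgraph. Each side of that subgraph induces a $(d-1,t)$-sparse graph, and so includes a stable set of size $k$, a contradiction. So any integer $a\ge a'b+1$ works. This proves \ref{ramsey}.~\bbox

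The {\em trace} of a vertex $v$ on a set $S$ is $N(v)\cap S$. We recall the Sauer--Shelah lemma~\cite{sauer,shelah}: if $\mathcal F$ is a family of more than $\sum_{i<h}\binom{|S|}{i}$ subsets of $S$, then there exists $S'\subseteq S$ of size $h$ such that every subset of $S'$ equals $F\cap S'$ for some $F\in\mathcal F$.

\begin{thm}\label{traces}
There is an integer $g\ge1$ such that, if $S$ is a stable set of size $\ell\ge2$ in a $T$-free $(d,t)$-sparse graph, then there are at most $(\ell t)^g$ distinct traces on $S$.
\end{thm}
\Proof
Let $h=|V(T)|$ and $g=ha$, and suppose there are more than $(\ell t)^g$ traces. Choose one vertex for each nonempty trace. These vertices lie outside $S$, and there are at least $(\ell^ht)^a$ of them. By \ref{ramsey} they include a stable set $Z$ of size $\ell^h$.

By the Sauer--Shelah lemma there exists $S'\subseteq S$ of size $h$ such that every subset of $S'$ is the trace on $S'$ of a vertex in $Z$. Identify $S'$ with $V(T)$, and let $(A,B)$ be the bipartition of $T$. For each $v\in B$, choose $z_v\in Z$ whose trace on $S'$ is $N_T(v)\cup\{v\}$. The vertices $z_v$ are distinct, and together with $A$ they induce a copy of $T$, a contradiction. This proves \ref{traces}.~\bbox

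If $w$ is a function on $V(G)$, we write $w(X)=\sum_{v\in X}w(v)$. An {\em ordered $d$-clique} is a sequence $(v_1,\ldots,v_d)$ of distinct, pairwise adjacent vertices, and its {\em weight} is $w(v_1)\cdots w(v_d)$.

\begin{thm}\label{fewcliques}
There is an integer $e\ge1$ with the following property. Let $0<\eta\le1/2$, and let $G$ be $T$-free and $(d,t)$-sparse. Let $w:V(G)\to[0,(\eta/t)^e]$ satisfy $w(V(G))\le1$. Then the ordered $d$-cliques have total weight less than $\eta$.
\end{thm}
\Proof
For $d=1$ we may take $e=1$. Let $d\ge2$, let $e'$ work for $d-1$, and let
$$e=\max(4a+2,\ (4gd+2)e').$$
Suppose that the total weight is at least $\eta$. Put $k=\lceil4t/\eta\rceil$; then $kt\le(t/\eta)^4$.

Start with $w$. While the support has at least $(kt)^a$ vertices, choose a stable set of size $k$ in it by \ref{ramsey}, and subtract the largest possible multiple of the uniform distribution on that set. The support shrinks at each step, and the function left at the end has total at most $(kt)^a(\eta/t)^e\le\eta/2$.

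Let $f(z)\le1$ be the total weight, under $w$, of the ordered $(d-1)$-cliques in $N(z)$. Since $\sum_zw(z)f(z)\ge\eta$, the average of $f$ over one of the chosen stable sets, $S$ say, is at least $\eta/2$. Hence the ordered $(d-1)$-cliques with at least $\eta k/4\ge t$ common neighbours in $S$ have total weight at least $\eta/4$.

By \ref{traces}, their sets of common neighbours in $S$ take at most $(kt)^{gd}$ values. So there is a set of $t$ vertices whose common neighbourhood includes ordered $(d-1)$-cliques of total weight at least $\eta'=\eta/(4(kt)^{gd})$. But this common neighbourhood is $(d-1,t)$-sparse, and $\eta'/t\ge(\eta/t)^{4gd+2}$, contrary to the choice of $e'$. This proves \ref{fewcliques}.~\bbox

We deduce:

\begin{thm}\label{nonneighbours}
There exists $c_0$ with the following property. Let $G$ be $T$-free and $(d,t)$-sparse, let $A\subseteq V(G)$ be nonempty, and let $\pi:A\to(0,\infty)$ satisfy $\pi(u)\le\pi(A)/t^{c_0}$ for all $u\in A$. Then for some $u\in A$,
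$$\pi\big(A\setminus(N(u)\cup\{u\})\big)\ge\pi(A)/(4d).$$
\end{thm}
\Proof
Choose $c_0\ge(d+1)e$ with $2^{c_0}\ge4d$. We may assume that $\pi(A)=1$. If there is no such $u$, then every vertex in $A$ is adjacent to a subset of $A$ of weight at least $1-1/(2d)$. So any $d-1$ or fewer vertices of $A$ have common neighbours in $A$ of weight at least $1/2$. The ordered $d$-cliques in $A$ therefore have total weight at least $2^{-d}$, contrary to \ref{fewcliques} with $\eta=2^{-d}$. This proves \ref{nonneighbours}.~\bbox

\section{Weighting the cliques}

An {\em $s$-clique} is a clique of size $s$. A digraph with vertex set $V(G)$ {\em pierces the $s$-cliques} of $G$ if every $s$-clique contains both ends of one of its arcs. We will prove the following strengthening of \ref{partition}.

\begin{thm}\label{pierce}
For every multibroom $T$ and every $d\ge1$ there exist $s\ge2$ and $c$ such that, for all $t\ge2$, the $s$-cliques of every $T$-free $(d,t)$-sparse graph are pierced by a digraph with maximum outdegree at most $t^c$.
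\end{thm}

The graph underlying such a digraph has a colouring with at most $2t^c+1$ colours, and no colour class includes an $s$-clique of $G$. Thus \ref{pierce} implies \ref{partition}.

An {\em $s$-weighting} of $G$ is a function $y$ from the $s$-cliques of $G$ to the nonnegative reals. We write $|y|$ for its total. For distinct vertices $u,v$, we write $y(u,v)$ for the total weight of the $s$-cliques containing both. The obstruction to piercing is a weighting that does not concentrate on any pair:

\begin{thm}\label{duality}
Let $s\ge2$ and $D>0$. For every graph $G$, either
\begin{itemize}
\item the $s$-cliques are pierced by a digraph with maximum outdegree at most $s^2D$; or
\item there exist an $s$-weighting $y$ with $|y|=1$, and $\rho:V(G)\to[0,\infty)$ with $\rho(V(G))\le1$, such that $y(u,v)\le\rho(u)/D$ for all distinct $u,v$.
\end{itemize}
\end{thm}
\Proof
Take a variable $x_{uv}\ge0$ for each ordered pair of distinct vertices. Impose the constraints $\sum_vx_{uv}\le D$ for each $u$, and $\sum_{u,v\in K,\ u\ne v}x_{uv}\ge1$ for each $s$-clique $K$. If there is a solution, the pairs with $x_{uv}\ge1/s^2$ form a digraph as in the first outcome.

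Otherwise, Farkas' lemma gives an $s$-weighting $y$ and $\sigma:V(G)\to[0,\infty)$ such that $y(u,v)\le\sigma(u)$ for all distinct $u,v$, and $|y|>D\sigma(V(G))$. Scale so that $|y|=1$, and put $\rho=D\sigma$. This proves \ref{duality}.~\bbox

Given an $s$-weighting $y$ and sets $X,Y\subseteq V(G)$, define
$$\pi(X)=\sum_Ky(K)|K\cap X|,\qquad Q(X,Y)=\frac1s\sum_Ky(K)|K\cap X||K\cap Y|.$$
We omit the braces from singletons. The function $Q$ is symmetric and additive in each argument, and $Q(X,V(G))=\pi(X)$. Also $Q(u,u)=\pi(u)/s$, and $Q(u,v)=y(u,v)/s$ for distinct $u,v$; the latter is zero unless $u,v$ are adjacent. Finally, by the Cauchy--Schwarz inequality,
\begin{equation}\label{cs}
Q(X,Y)^2\le Q(X,X)Q(Y,Y)\le Q(X,X)\pi(Y).\tag{$*$}
\end{equation}
This inequality is the reason for weighting cliques rather than edges. It says that if $Q(X,X)$ is small compared with $\pi(X)$, then no set of comparable weight can absorb much of the weight leaving $X$.

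\section{Growing brooms}

Next we show that, when a multibroom is excluded, the cliques must concentrate in some neighbourhood. It is important that the number $\epsilon$ below depends on neither $s$ nor $t$.

\begin{thm}\label{concentrate}
For every multibroom $T$ and every $d\ge1$, there exist $\epsilon\in(0,1/2]$ and $c_1\ge1$ with the following property. Let $t\ge2$, $m=t^{c_1}$ and $s\ge1/\epsilon$, and let $G$ be $T$-free and $(d,t)$-sparse. Let $y$ be a nonzero $s$-weighting of $G$ such that $y(u,v)\le\pi(u)/m$ for all distinct $u,v$. Then there exist $v\in V(G)$ and $C\subseteq N(v)$ with $Q(C,C)>\epsilon^2\pi(C)$.
\end{thm}
\Proof
Let $h=|V(T)|\ge2$, let $\gamma=1/(16d)$, and let $\epsilon=\gamma^{2h}/h$. Let $a,c_0$ be as in \ref{ramsey} and \ref{nonneighbours}. Choose $c_1\ge c_0$ such that $t^{c_1}\ge(ht)^a$ for all $t\ge2$.

Suppose the conclusion is false. By deleting vertices, we may assume that $\pi(u)>0$ for every vertex $u$. Say a set is {\em dominated} if it is a subset of $N(v)$ for some $v$. From \eqref{cs},
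$$Q(C,X)^2\le\epsilon^2\pi(C)\pi(X)$$
for every dominated set $C$ and every set $X$. Also $Q(u,v)\le\epsilon\pi(u)/m$ for all distinct $u,v$.

For $0<\delta\le1$, say $H\subseteq V(G)$ is {\em $\delta$-rich} if $Q(u,H)\ge\delta\pi(u)$ for each $u\in H$. In particular, $V(G)$ is $1$-rich.

\claim{1}{Let $H$ be $\delta$-rich and $B\subseteq H$. Then there is a $(\delta/4)$-rich set $H'\subseteq H\setminus B$ such that, for every dominated set $A\subseteq H$, the vertices $u\in A$ with $Q(u,H')<\delta\pi(u)/2$ have total weight at most $12\epsilon^2\delta^{-3}\pi(B)$.}

Starting with $H\setminus B$, repeatedly delete a vertex $x$ that satisfies $Q(x,H^*)<\delta\pi(x)/4$, where $H^*$ is the current set. Let $X$ be the set of deleted vertices, and let $H'$ be what remains. Then $H'$ is $(\delta/4)$-rich.

Charging each pair to the vertex of the pair that was deleted first, we obtain $Q(X,H\setminus B)\le\delta\pi(X)/2$. Hence
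$$\delta\pi(X)\le Q(X,H)\le\pi(B)+\delta\pi(X)/2,$$
and so $\pi(H\setminus H')=\pi(B)+\pi(X)\le3\pi(B)/\delta$.

Now let $A_0$ be the set of $u\in A$ with $Q(u,H')<\delta\pi(u)/2$. Since $H$ is $\delta$-rich, $Q(A_0,H\setminus H')\ge\delta\pi(A_0)/2$. Since $A_0$ is dominated,
$$\delta^2\pi(A_0)^2/4\le\epsilon^2\pi(A_0)\cdot3\pi(B)/\delta.$$
This proves (1).

\claim{2}{Let $0\le\ell<h$ and $0\le k\le h$, and let $4^{\ell-h}\le\delta\le1$. Let $H$ be $\delta$-rich, and let $u\notin H$ satisfy $Q(u,H)\ge\delta\pi(u)$. Then $G[H\cup\{u\}]$ has an induced subgraph consisting of an $\ell$-edge path with first vertex $u$, together with $k$ leaves attached to its last vertex.}

We use induction on $\ell$. The vertex $u$ has at least $\delta m/\epsilon\ge m$ neighbours in $H$. By \ref{ramsey} they include a stable set of size $h$, which settles the case $\ell=0$.

Let $\ell\ge1$. Put $B=N(u)\cap H$, and let $H'$ be as in (1). The set $B$ is nonempty and dominated, and $12\epsilon^2\delta^{-3}<1$. So some $u'\in B$ satisfies $Q(u',H')\ge\delta\pi(u')/2$. Apply the inductive hypothesis to $u'$, $H'$ and $\delta/4$, and add $u$, which has no neighbour in $H'$. This proves (2).

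\medskip

Choose a vertex $v$ with $\pi(N(v))$ maximum, and let $\Delta=\pi(N(v))$. For every vertex $u$,
$$\pi(u)/2\le(1-1/s)\pi(u)=\sum_{z\in N(u)}Q(z,u)\le\epsilon\Delta/m.$$
Thus $\pi(u)\le2\epsilon\Delta/m$, and in particular $\pi(N(u)\cup\{u\})\le2\Delta$. Let $T$ be formed from brooms $T_1,\ldots,T_n$; then $n<h$.

\claim{3}{For $0\le i\le n$, there is an induced copy $R$ of $T_1\cup\cdots\cup T_i$ with handle $v$, and a set $A\subseteq N(v)\setminus V(R)$ with $\pi(A)\ge\gamma^i\Delta$, such that no vertex in $A$ has a neighbour in $V(R)\setminus\{v\}$.}

For $i=0$, let $R$ consist of $v$ alone, and let $A=N(v)$. Suppose that $R,A$ have been found for some $i<n$. Call a vertex $z$ {\em heavy} if $\pi(N(z)\cap A)\ge\gamma\pi(A)/h$. Since
$$\sum_z\pi(z)\pi(N(z)\cap A)=\sum_{u\in A}\pi(u)\pi(N(u))\le\pi(A)\Delta,$$
the heavy vertices have total weight at most $h\Delta/\gamma$.

Let $B$ consist of the heavy vertices, the vertices of $R$, and all vertices with a neighbour in $R$. Then $A\subseteq B$ and $\pi(B)\le3h\Delta/\gamma$. Apply (1) with $H=V(G)$ and $\delta=1$, obtaining a $(1/4)$-rich set $H'$ disjoint from $B$. Let $A'$ be the set of $u\in A$ with $Q(u,H')\ge\pi(u)/2$. Then
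$$\pi(A\setminus A')\le36\epsilon^2h\Delta/\gamma\le\gamma^h\Delta/2\le\pi(A)/2.$$
Every vertex has weight at most $2\epsilon\Delta/m\le\pi(A')/m$. By \ref{nonneighbours}, there exists $u\in A'$ such that the set $A''=A'\setminus(N(u)\cup\{u\})$ has weight at least $\pi(A')/(4d)\ge2\gamma\pi(A)$.

By (2) with $\delta=1/4$, there is an induced copy of $T_{i+1}$ minus its handle in $G[H'\cup\{u\}]$, in which $u$ plays the part of the neighbour of the handle. The vertices of $H'$ have no neighbours in $R$, and the only neighbour of $u$ in $R$ is $v$. So adding this copy to $R$ gives an induced copy of $T_1\cup\cdots\cup T_{i+1}$.

We have added fewer than $h$ vertices of $H'$, and none of them is heavy. Removing their neighbours from $A''$ leaves a set of weight at least $\gamma\pi(A)$, as required. This proves (3).

\medskip

Taking $i=n$ in (3) contradicts that $G$ is $T$-free. This proves \ref{concentrate}.~\bbox

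\section{Templates}

A {\em template} is a pair $(v,C)$ with $C\subseteq N(v)$. A {\em template sequence} is a sequence of templates $(v_1,C_1),\ldots,(v_n,C_n)$ in which $C_1,\ldots,C_n$ are pairwise disjoint. It {\em $r$-captures} a clique $K$ if for some $i$ we have $v_i\notin K$ and $|K\cap C_i|\ge r$.

Our next result says that one template sequence captures a constant proportion of the cliques, up to a small error.

\begin{thm}\label{capture}
Let $T,d,t,\epsilon,m$ be as in \ref{concentrate}. Let $r\ge2$, $s=\lceil2r/\epsilon^2\rceil$ and $\beta=\epsilon^2/(2s)$, and let $D>0$. Let $G$ be $T$-free and $(d,t)$-sparse. Let $y$ be an $s$-weighting of $G$, and let $\rho:V(G)\to[0,\infty)$, where $\rho(V(G))\le1$ and $y(u,v)\le\rho(u)/D$ for all distinct $u,v$. Then some template sequence $r$-captures $s$-cliques of total weight at least $\beta|y|-2m/D$.
\end{thm}
\Proof
We reduce $y$ to zero in steps. To {\em discard} a vertex means to set to zero the weights of all cliques containing it. In what follows, $\pi$ and $Q$ refer to the current weighting.

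If some vertex $u$ satisfies $0<\pi(u)<m\rho(u)/D$, discard it. Each vertex is discarded at most once, so all steps of this kind together remove weight at most $m/D$.

Suppose there is no such vertex, and the current weighting is nonzero. Then it satisfies the hypothesis of \ref{concentrate}, and so there is a template $(v,C)$ with $Q(C,C)>\epsilon^2\pi(C)$. We may assume that $\pi(u)>0$ for all $u\in C$, and hence that no vertex of $C$ has been discarded. Let $W$ be the current weight of the cliques with at least $r$ vertices in $C$. Then
$$\epsilon^2\pi(C)<Q(C,C)\le(r/s)\pi(C)+sW,$$
and so $W\ge\beta\pi(C)$. Append $(v,C)$ to the sequence, count these cliques, and discard all vertices in $C$. This step removes weight at most $\pi(C)$.

When the process ends we have a template sequence. No clique of positive weight has been counted twice, and the counted cliques have total weight at least $\beta(|y|-m/D)$.

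A clique counted for $(v,C)$ is $r$-captured unless it contains $v$. The exceptions for $(v,C)$ have weight at most $\sum_{u\in C}y(u,v)\le\rho(C)/D$. Since the sets $C$ are disjoint, all the exceptions together have weight at most $1/D$. This proves \ref{capture}.~\bbox

\section{Stacking template sequences}

A template supplies one common neighbour for its set $C$, and to reduce $d$ we need $t$ of them. Finding one template inside another $t$ times would cost a factor exponential in $t$. Instead we take polynomially many template sequences, so that many cliques are captured through many different vertices. We then use \ref{traces} to show that a constant number of these vertices determine $t$ more.

\bigskip

\noindent{\bf Proof of \ref{pierce}.}\ \
We use induction on $d$. If $d=1$ then $G$ has fewer than $t$ vertices, and we may take $s=2$ and $c=1$. So let $d\ge2$, and choose $r\ge2$ and $c_2$ such that the $r$-cliques of every $T$-free $(d-1,t)$-sparse graph are pierced by a digraph with maximum outdegree at most $t^{c_2}$.

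Let $m,s,\beta$ be as in \ref{capture}, and let $a,g$ be as in \ref{ramsey} and \ref{traces}. Define
\begin{align*}
k&=2gr, & \ell&=k^2t^3+1, & M&=(\ell t)^{gr},\\
L&=2^s(\ell t)^a, & p&=1/(2L), & n&=\lceil8L/(\beta p^s)\rceil,
\end{align*}
and
$$D=\max\left(16m/(\beta p^s),\ 4n^kMt^{c_2}\right).$$
The numbers $s,\beta,k$ do not depend on $t$. Hence there exists $c$ such that $s^2D\le t^c$ for all $t\ge2$. We claim that $s,c$ satisfy the theorem.

Suppose not, and let $G$ be a counterexample. By \ref{duality} there exist $y,\rho$ with $|y|=1$ and $\rho(V(G))\le1$, such that $y(u,v)\le\rho(u)/D$ for all distinct $u,v$.

We will give each vertex $u$ a {\em list} $\Lambda(u)\subseteq N(u)$. An {\em apex} of an $s$-clique $K$ is a vertex outside $K$ that belongs to the lists of at least $r$ vertices of $K$. Say $K$ is {\em finished} if it has at least $L$ apexes.

\claim{1}{There are lists of size at most $n$ for which the finished cliques have total weight more than $1/2$.}

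Start with empty lists, and proceed in rounds. Suppose that the unfinished cliques have weight at least $1/2$. Choose $Y\subseteq V(G)$ by including each vertex independently with probability $p$. Call an unfinished clique $K$ {\em active} if $K\subseteq Y$ and no apex of $K$ belongs to $Y$.

Each unfinished clique is active with probability at least $p^s(1-Lp)=p^s/2$. So we may fix $Y$ such that the active cliques have weight at least $p^s/4$. Apply \ref{capture} to $G[Y]$, with $y$ restricted to the active cliques. We obtain a template sequence in $G[Y]$ that $r$-captures active cliques of total weight at least
$$\beta p^s/4-2m/D\ge\beta p^s/8.$$

For each template $(v,C)$ in this sequence, add $v$ to the list of every vertex in $C$. Each list grows by at most one. Every captured active clique gains an apex, and this apex is new, because it belongs to $Y$.

Thus, if $\alpha(K)$ denotes the number of apexes of $K$, each round increases $\sum_Ky(K)\min(\alpha(K),L)$ by at least $\beta p^s/8$. This sum is at most $L$, so there are at most $n$ rounds. This proves (1).

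\medskip

Fix such lists, and let $K$ be finished. Since $K$ has at most $2^s$ subsets, there exists $K^*\subseteq K$ of size $r$ such that at least $(\ell t)^a$ vertices belong to the lists of all members of $K^*$. By \ref{ramsey}, we may choose a stable set $S(K)$ of $\ell$ such vertices.

For each set $J$ of $k$ vertices, let $V_J$ be the set of all $u$ with $J\subseteq\Lambda(u)$. Each vertex belongs to at most $n^k$ of these sets, and so $\sum_J\rho(V_J)\le n^k$. Note that $K^*\subseteq V_J$ whenever $J\subseteq S(K)$.

\claim{2}{There is a stable set $S$ of size $\ell$ such that, for every $J\subseteq S$ of size $k$, the finished cliques $K$ with $J\subseteq S(K)$ have total weight more than $\rho(V_J)/(4n^k)$.}

Start with the set of all finished cliques. While there exists $J$ such that the remaining cliques $K$ with $J\subseteq S(K)$ have total weight that is positive and at most $\rho(V_J)/(4n^k)$, remove all those cliques. Each $J$ is used at most once, so the total weight removed is at most $1/4$. By (1), some clique $K_0$ of positive weight remains, and we may take $S=S(K_0)$. This proves (2).

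\medskip

Let $\mathcal Z$ be the family of all sets of the form $S\cap N(u_1)\cap\cdots\cap N(u_r)$, where $u_1,\ldots,u_r\in V(G)$. By \ref{traces}, $|\mathcal Z|\le M$.

\claim{3}{Every subset of $S$ of size $k$ is included in a member of $\mathcal Z$ of size less than $t$.}

Let $J$ be such a subset. If $K$ is finished and $J\subseteq S(K)$, then the set of common neighbours of $K^*$ in $S$ belongs to $\mathcal Z$ and includes $J$. By (2), one such set $Z$ arises in this way from a family $\mathcal K$ of cliques whose total weight is more than $\rho(V_J)/(4n^kM)$.

Suppose that $|Z|\ge t$, and let $U$ be the set of vertices in $V_J$ that are adjacent to every vertex in $Z$. Then $G[U]$ is $(d-1,t)$-sparse. So its $r$-cliques are pierced by a digraph $F$ with maximum outdegree at most $t^{c_2}$. Each $K\in\mathcal K$ satisfies $K^*\subseteq U$, and so contains both ends of an arc of $F$. Consequently the weight of $\mathcal K$ is at most
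$$\sum_{(u,v)\in E(F)}y(u,v)\le\frac{t^{c_2}\rho(V_J)}{D}\le\frac{\rho(V_J)}{4n^kM},$$
a contradiction. This proves (3).

\medskip

A set of size less than $t$ has at most $t^k$ subsets of size $k$. So by (3),
$$(\ell/k)^k\le\binom{\ell}{k}\le Mt^k=(\ell t)^{k/2}t^k.$$
It follows that $\ell\le k^2t^3$, a contradiction. This proves \ref{pierce}, and hence \ref{partition} and \ref{main}.~\bbox

\section{Other trees}

The assumption that $T$ is a multibroom was used only in \ref{concentrate}. If \ref{concentrate} holds for a tree $T$, then so does \ref{partition}, and $T$ is multibounding provided that it is $\chi$-bounding. So a proof of \ref{concentrate} for all trees would show that \ref{conj} is equivalent to the Gy\'arf\'as--Sumner conjecture.

We have not been able to prove this. The difficulty is a second branch vertex that is followed by more than leaves. Its neighbourhood may have much smaller weight than the neighbourhoods that must be avoided in order to keep its branches apart. In particular, our argument does not cover the remaining trees known to be $\chi$-bounding: subdivided stars with a leaf added at an arbitrary vertex~\cite{distant}, and trees made from two paths by adding an edge between them~\cite{spirkl}.

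\begin{thebibliography}{99}
\bibitem{polylog} M. Bierbaumer and M. Buci\'c, ``Polylogarithmic bound for the Gy\'arf\'as-Sumner conjecture'', {\tt arXiv:2611.06699}.
\bibitem{distant} M. Chudnovsky, A. Scott and P. Seymour, ``Induced subgraphs of graphs with large chromatic number. XII. Distant stars'', {\tt arXiv:1711.08612}.
\bibitem{gyarfas} A. Gy\'arf\'as, ``On Ramsey covering-numbers'', in {\em Infinite and Finite Sets}, Coll. Math. Soc. J\'anos Bolyai 10, North-Holland, 1975.
\bibitem{gst} A. Gy\'arf\'as, E. Szemer\'edi and Zs. Tuza, ``Induced subtrees in graphs of large chromatic number'', {\em Discrete Math.} 30 (1980), 235--244.
\bibitem{kp} H. A. Kierstead and S. G. Penrice, ``Radius two trees specify $\chi$-bounded classes'', {\em J. Graph Theory} 18 (1994), 119--129.
\bibitem{kz} H. A. Kierstead and Y. Zhu, ``Radius three trees in graphs with large chromatic number'', {\em SIAM J. Discrete Math.} 17 (2004), 571--581.
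\bibitem{oum} T. Nguyen and S. Oum, ``Ramsey-type $\chi$-bounds for $\chi$-bounded graph classes'', {\tt arXiv:2605.08848}.
\bibitem{poly8} T. Nguyen, A. Scott and P. Seymour, ``Polynomial bounds for chromatic number. VIII. Excluding a path and a complete multipartite graph'', {\tt arXiv:2303.11766}.
\bibitem{nearlinear} T. Nguyen, A. Scott and P. Seymour, ``Trees and near-linear stable sets'', {\tt arXiv:2409.09397}.
\bibitem{sauer} N. Sauer, ``On the density of families of sets'', {\em J. Combin. Theory Ser. A} 13 (1972), 145--147.
\bibitem{scott} A. D. Scott, ``Induced trees in graphs of large chromatic number'', {\em J. Graph Theory} 24 (1997), 297--311.
\bibitem{newbrooms} A. Scott and P. Seymour, ``Induced subgraphs of graphs with large chromatic number. XIII. New brooms'', {\tt arXiv:1807.03768}.
\bibitem{poly5} A. Scott and P. Seymour, ``Polynomial bounds for chromatic number. V. Excluding a tree of radius two and a complete multipartite graph'', {\tt arXiv:2202.05557}.
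\bibitem{poly1} A. Scott, P. Seymour and S. Spirkl, ``Polynomial bounds for chromatic number. I. Excluding a biclique and an induced tree'', {\tt arXiv:2104.07927}.
\bibitem{shelah} S. Shelah, ``A combinatorial problem; stability and order for models and theories in infinitary languages'', {\em Pacific J. Math.} 41 (1972), 247--261.
\bibitem{spirkl} S. Spirkl, {\em Cliques, Stable Sets, and Coloring in Graphs with Forbidden Induced Subgraphs}, PhD thesis, Princeton University, 2018.
\bibitem{sumner} D. P. Sumner, ``Subtrees of a graph and chromatic number'', in {\em The Theory and Applications of Graphs}, Wiley, 1981, 557--576.
\end{thebibliography}
\end{document}
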